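\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\inc}{\mathrm{inc}}
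\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Herm}{\mathrm{Herm}}

\title{Hamiltonian loops, Euler classes and balanced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A loop of Hamiltonian diffeomorphisms of a closed symplectic manifold $X$ is
the clutching function of a bundle over $S^2$. Abouzaid, McLean and Smith
showed that its total space has the additive cohomology of $X\times S^2$ in
every complex oriented theory, and in particular over the integers. We give a
short proof which needs no virtual class on an orbifold. An ordinary
pushforward shows that the obstruction to splitting is killed by Euler classes
of circle representations, and in complex cobordism such classes can be
cancelled. The global chart that we use is cut out by a centre of mass
equation, and does not have to be smoothed.
\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\hypersetup{linkcolor=black}\tableofcontents}

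\section{Introduction}

Fix a closed symplectic manifold $(X,\omega)$ of dimension $2n$ and a loop
$\phi$ of Hamiltonian diffeomorphisms of $X$, based at the identity. Write
$P_\phi\to S^2$ for the bundle with fibre $X$ clutched by $\phi$. This paper
gives a new proof of the following results of Abouzaid, McLean and Smith
\cite{AMS}.

\begin{Theorem}\label{thm:integral}
The graded groups $H^*(P_\phi;\bZ)$ and $H^*(X;\bZ)\otimes H^*(S^2;\bZ)$ are
isomorphic.
\end{Theorem}

\begin{Corollary}\label{cor:trace}
The map $H_*(X;\bZ)\to H_{*+1}(X;\bZ)$ which sends a cycle to its trace under
$\phi$ is zero.
\end{Corollary}

As in \cite{AMS}, the integers can be replaced by any complex oriented theory.

\begin{Theorem}\label{thm:general}
For every complex oriented ring spectrum $\bE$, the restriction
$\bE^*(P_\phi)\to\bE^*(X)$ is a split surjection of $\bE^*$-modules, and
$\bE^*(P_\phi)\cong\bE^*(X)\otimes_{\bE^*}\bE^*(S^2)$.
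\end{Theorem}

All three follow formally from one statement in complex cobordism. Let
$\Delta\in MU^{2n}(X\times X)$ be the class dual to the diagonal.

\begin{Theorem}\label{thm:diagonal}
The class $\Delta$ is the restriction of a class in $MU^{2n}(P_\phi\times X)$.
\end{Theorem}

Over $\bQ$, the splitting is due to Lalonde, McDuff and Polterovich \cite{LMP}
under a positivity hypothesis, and to McDuff \cite{McDuff} in general. It comes
from a moduli space of holomorphic spheres, whose finite isotropy groups put
denominators into the virtual class. We know of three earlier ways to remove
them. The proof in \cite{AMS} uses Poincar\'e duality for orbifolds in
$K(n)$-local theories, and then Hovey's chromatic splitting of $BP$. Bai and Xu
\cite{BX} obtain Theorem \ref{thm:integral} from Fukaya--Ono--Parker
perturbations, whose transversality theory rests on Whitney stratifications.
Abouzaid and Bai \cite{AB} obtain Theorem \ref{thm:general} by combining such
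perturbations with functorial resolution of singularities and destackification.
Each of these takes as input a smooth global Kuranishi chart, of the kind
produced in \cite{AMS} by equivariant smoothing theory.

We use none of these tools. In their place are two observations.

\smallskip
\emph{One does not have to divide by the group.} Suppose that a circle acts on
a compact space with finite stabilisers. The space then maps equivariantly to
the unit sphere of a representation $\bC\oplus V$ without fixed vectors.
Pushing forward to this sphere involves only manifolds, and the price is that a
free orbit contributes the Euler class $e(V)$ rather than $1$. In ordinary
cohomology $e(V)$ kills torsion. In the complex cobordism of a finite complex
it can be cancelled (Lemma \ref{lem:cancel}). A unitary group is handled by
passing to its maximal torus and treating one circle at a time.

\smallskip
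\emph{One equation rigidifies the domains.} Let $u$ be a holomorphic curve of
genus zero and area $d$ for an integral symplectic form. Consider the degree
$d$ maps from its domain to $\bP^d$ whose centre of mass, with respect to the
area measure of $u$, is scalar. An elementary inequality shows that these maps
cannot degenerate (Lemma \ref{lem:balanced}). The compactness needed for a
global chart then follows directly from Gromov's theorem.

\smallskip
Apart from textbook topology, we quote four results: Gromov compactness, the
gluing theorem for \emph{regular} curves, the smoothness of spaces of rational
curves in $\bP^d$, and Landweber's filtration theorem. The first three are also
inputs to the earlier proofs. No result of \cite{AMS} is assumed.

\begin{Remark}
Much of the geometry is borrowed. The degeneration in Section \ref{sec:outline}
is a local form of the one in \cite{McDuff,AMS}. Building a global chart over a
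space of curves in $\bP^d$ is the idea of \cite{AMS}, with an antecedent in
\cite{Siebert}, and our perturbations are chosen as in \cite{AMS2}. The centre
of mass condition comes from Bourguignon, Li and Yau \cite{BLY} and Donaldson
\cite{Donaldson}. The use of Euler classes to detect stabilisers in cobordism
goes back to tom Dieck \cite{tomDieck}; see \cite{BP,Yan} for recent
localisation theorems in theories of finite height. What we believe to be new
is the use of Lemma \ref{lem:cancel} in place of a virtual class, and of Lemma
\ref{lem:balanced} in the construction of a chart.
\end{Remark}

\begin{Remark}
Our argument shows that an obstruction vanishes. Unlike \cite{AMS,BX,AB}, it
does not define Gromov--Witten invariants, and it does not single out a
splitting.
\end{Remark}

\noindent\textbf{Organisation of the paper.}
Section \ref{sec:outline} turns Theorem \ref{thm:diagonal} into an extension
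problem and introduces the relevant curves. Section \ref{sec:charts} states
what we need from a global chart. Section \ref{sec:euler} proves Theorem
\ref{thm:diagonal} given such a chart, and Section \ref{sec:curves} constructs
it. The remaining results are deduced in Section \ref{sec:splitting}.

\section{The argument in outline}\label{sec:outline}

\subsection{Background}
We may assume that $X$ is connected. For a closed subset $Z$ of a space $A$,
write $MU_*(A|Z)=MU_*(A,A\setminus Z)$, and similarly in cohomology. If $Y$ is
a stably complex manifold and $K\subset Y$ is a compact submanifold, possibly
with boundary, then duality gives an isomorphism
\begin{equation}\label{eq:duality}
MU_{\dim Y-*}(Y|K)\cong MU^*(K)
\end{equation}
which is compatible with shrinking $K$ \cite[III.10]{Adams}. An embedding $i$
of closed manifolds with complex normal bundle has a Gysin map $i_!$. Gysin
maps satisfy the projection formula and commute with transverse pullback. If
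$i$ is the inclusion of the transverse zero set of a section of a complex
vector bundle, then $i_!(1)$ is the Euler class. By definition
$\Delta=\diag_!(1)$.

\subsection{The degeneration}
Let $\cS$ be the blow-up of $\bC\times\bP^1$ at the origin, with coordinates
$(t,z)$ and exceptional curve $C$. The function
\[
\gamma=\frac{z}{t+|z|^2}
\]
extends to a smooth map $\cS\to\bP^1$. Indeed, it equals $1/(a+\bar z)$ in the
chart $t=az$, it equals $a'/(1+\bar t\,|a'|^2)$ in the chart $z=a't$, and it
equals $\bar w/(1+t|w|^2)$ in the coordinate $w=1/z$. It maps $C$
diffeomorphically to $\bP^1$, vanishes on the proper transform of $\{z=0\}$,
and has modulus less than $2/3$ on
\[
\cU=\{|t-1|<1/4\}\cup\{|t|<2,\ |z|>4\}.
\]
Compose $\gamma$ with a smooth degree one map $\bP^1\to S^2$ which sends the
disc of radius $2/3$ to the base point, and pull back $P_\phi$ to $\cS$. Let
$\tP$ be the part of this bundle over $\{|t|<2\}$. Over $\cU$ it is the product
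$\cU\times X$, and we write $\pr_X$ for the projection defined there. We regard
$t$ and $z$ as functions on $\tP$.

\begin{Lemma}\label{lem:forms}
There are an almost complex structure $J$ on $\tP$ for which $\tP\to\cS$ is
holomorphic, and a closed $2$-form $\Omega$ with integral periods which tames
$J$. Both are products on $\{|t-1|<1/4\}\times\bP^1\times X$, where the form on
$\bP^1$ is a positive integer $d$ times the Fubini--Study form $\omega_{FS}$ of
area one.
\end{Lemma}

\begin{proof}
Since $\phi$ is Hamiltonian, the fibrewise symplectic form on $P_\phi$ extends
to a closed form $\tau$ \cite[Chapter 6]{MS1}. After perturbing and rescaling,
$\tau$ has integral periods and is still non-degenerate on the fibres. Choose a
$\tau$-compatible complex structure on the vertical tangent bundle, and pull
both back to $\tP$. Define $J$ on the $\tau$-orthogonal complement of the
fibres by lifting the complex structure of $\cS$. The usual blow-up
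construction gives a K\"ahler form $\omega_\cS$ with integral periods which, on
$\{|t|>1/2\}$, is the sum of a flat form and a multiple of $\omega_{FS}$. Take
$\Omega=\tau+k\,\omega_\cS$ with $k$ a large integer. This tames $J$ because
$\{|t|<2\}$ is relatively compact in $\cS$.
\end{proof}

Set $Y=\tP\times X$, and consider its subsets
\begin{gather*}
K=\{|t|\le1\},\qquad K_0=\{t=1,\ z=0\}=X\times X,\\
O=\{|t-1|<1/4,\ |z|<1\}=O'\times X\times X,\qquad R=O'\times\diag(X),
\end{gather*}
where $O'\subset\cS$ is the indicated bidisc.

\begin{Lemma}\label{lem:reduce}
If $\Delta\in MU^{2n}(K_0)$ extends to $K$, then Theorem \ref{thm:diagonal}
holds.
\end{Lemma}

\begin{proof}
The arc $0\le t\le1$ in the proper transform of $\{z=0\}$ joins $(1,0)$ to a
point of $C$, and $\gamma$ vanishes along it. An extension of $\Delta$
therefore restricts to $\Delta$ over that point of $C$ as well. The natural map
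$\tP|_C\to P_\phi$ covers a homotopy equivalence, so is one itself, and it is
the identity of $X$ on the fibre in question.
\end{proof}

\subsection{Moduli spaces of holomorphic curves}
Let $\beta\in H_2(\tP;\bZ)$ be the class of $\{1\}\times\bP^1\times\{pt\}$, so
that $\Omega(\beta)=d$. We consider stable $J$-holomorphic maps
$u:(\Sigma,p_1,p_2)\to\tP$ of genus zero and class $\beta$ with
$z(u(p_2))=\infty$, and the evaluation map
\begin{equation}\label{eq:f}
f(u)=\big(u(p_1),\,\pr_X u(p_2)\big)\in Y.
\end{equation}
Note that $t\circ u$ is holomorphic, hence constant.

\begin{Lemma}\label{lem:good}
The curves with $f(u)\in O$ are exactly the maps
$\zeta\mapsto(t,\zeta,x)$ from $\bP^1$, with $p_1=z$ and $p_2=\infty$, where
$(t,z)\in O'$ and $x\in X$. They are regular, and $f$ identifies the space of
them with $R$.
\end{Lemma}

\begin{proof}
Such a curve lies in $\{t\}\times\bP^1\times X$. Its projection to $\bP^1$
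separates $p_1$ from $p_2$, so has positive degree. Since the total area is
$d$, that degree is one and the projection to $X$ is constant. A tree of ghost
components would have to carry both marked points, so there is none. The
linearised operator is the Dolbeault operator of
$\mathcal{O}(2)\oplus\mathcal{O}^{n+1}$, which is onto.
\end{proof}

If the whole moduli space were a stably complex manifold, its pushforward under
$f$ would be the extension required in Lemma \ref{lem:reduce}. We shall instead
extend the product of $\Delta$ with some Euler classes, and then remove those
factors.

\section{Global Kuranishi charts}\label{sec:charts}

\subsection{The chart}
Let $B$ be a smooth manifold. A \emph{fibrewise smooth manifold} over $B$ is a
Hausdorff space $\pi:\cT\to B$ with an atlas of open subsets of $B\times\bR^k$,
compatible with $\pi$, whose transition maps are fibrewise smooth. This means
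that their partial derivatives of all orders in the $\bR^k$ directions exist
and are jointly continuous. Such a space has a vertical tangent bundle
$T^v\cT$. An action of a Lie group $G$ is \emph{fibrewise smooth} if
$G\times\cT\to\cT$ is fibrewise smooth over a smooth action $G\times B\to B$.

From now on, $N=d+1$ and $G=U(N)$. The following is proved in Section
\ref{sec:curves}.

\begin{Proposition}\label{prop:chart}
There are a complex manifold $B$ on which $G$ acts by biholomorphisms, a
fibrewise smooth manifold $\cT\to B$ with a fibrewise smooth $G$-action, a real
representation $W$ of $G$, and continuous maps $s:\cT\to W$ and $f:\cT\to Y$,
respectively equivariant and invariant, with these properties.
\begin{enumerate}
\item The set $Z=s^{-1}(0)\cap f^{-1}(K)$ is compact, and its points have
finite stabilisers.
\item The bundle $T^v\cT|_Z$ has a $G$-invariant complex structure.
\item Near $s^{-1}(0)\cap f^{-1}(O)$, the space $\cT$ is a smooth $G$-manifold,
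and $s$ is smooth and transverse to $0$. This part of $s^{-1}(0)$ is
equivariantly diffeomorphic to $G\times R$, with $f$ the projection to $R$.
\end{enumerate}
\end{Proposition}

\subsection{Fundamental classes}
The next lemma, a fibrewise Pontryagin--Thom construction, takes the place of
smoothing theory. No group appears in it.

\begin{Lemma}\label{lem:fundamental}
Let $\pi:\cT\to B$ be a fibrewise smooth manifold over an almost complex
manifold, and let $Z\subset\cT$ be a compact set over which $T^v\cT$ has a
complex structure. Then there is a class $[\cT]\in MU_{\dim\cT}(\cT|Z)$ which
restricts to a generator of $MU_{\dim\cT}(\cT|y)\cong\bZ$ for every $y\in Z$.
\end{Lemma}

\begin{proof}
By excision we may shrink $\cT$ around $Z$ at will. In particular we may assume
that the complex structure extends over $\cT$. Using finitely many charts and
cut-off functions, choose a fibrewise smooth map $h:\cT\to\bR^r$ such that
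$(\pi,h)$ is injective and a fibrewise immersion. Let
$\nu\subset\cT\times\bR^r$ be the orthogonal complement of $dh(T^v\cT)$. By the
inverse function theorem with parameters, the map
\[
\nu\to B\times\bR^r,\qquad (y,w)\mapsto(\pi(y),h(y)+w)
\]
is a local homeomorphism along the zero section. Being injective on the compact
set $Z$, it identifies a neighbourhood of $Z$ in $\nu$ with an open subset of
the stably complex manifold $B\times\bR^r$. This gives a class in
$MU_*(\nu|Z)$ which is a generator at each point. Since $\nu\oplus T^v\cT$ is
trivial, $\nu$ is stably complex, and the Thom isomorphism yields $[\cT]$.
\end{proof}

\section{Cancelling Euler classes}\label{sec:euler}

\subsection{A property of complex cobordism}
Let $[k](x)\in MU^*[[x]]$ be the $k$-series of the formal group law. For a
prime $p$, let $v_h$ be the coefficient of $x^{p^h}$ in $[p](x)$, and put
$I_{p,h}=(p,v_1,\dots,v_{h-1})$ for $1\le h<\infty$. The ring $MU^*/I_{p,h}$ is
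a polynomial ring over $\bZ/p$ in which $v_h\ne0$. Landweber's filtration
theorem (\cite{Landweber}; see also \cite[\S3.3]{Ravenel}) says the following.

\begin{Theorem}[Landweber]\label{thm:landweber}
For a finite CW pair $(K,K_0)$, the module $MU^*(K,K_0)$ has a finite
filtration in which each subquotient is a shift of $MU^*$ or of some
$MU^*/I_{p,h}$.
\end{Theorem}

Let $V$ be a complex representation of $S^1$ with positive weights
$k_1,\dots,k_l$, and write $\bC$ for the representation of weight one. Let
$x\in MU^2(\bP^j)$ be the Euler class of $S^{2j+1}\times_{S^1}\bC$. The bundle
associated to $V$ has Euler class $e(V)=\prod_i[k_i](x)$. We use the same
symbol for its pullback to the sphere bundle
\[
S_j(V)=S^{2j+1}\times_{S^1}S(\bC\oplus V)\longrightarrow\bP^j .
\]
The $V$-coordinate is a section over $S_j(V)$ which vanishes transversely along
$S^{2j+1}\times_{S^1}S(\bC)=S^{2j+1}$. The inclusion of this sphere therefore
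satisfies
\begin{equation}\label{eq:euler}
\inc_!(1)=e(V).
\end{equation}

\begin{Lemma}\label{lem:cancel}
Let $(K,K_0)$ be any finite CW pair and let $\alpha\in MU^*(K_0)$. Suppose
that, for every $j$, the class $\alpha\times e(V)$ extends from
$K_0\times S_j(V)$ to $K\times S_j(V)$. Then $\alpha$ extends to $K$.
\end{Lemma}

\begin{proof}
Put $\cN=MU^*(K,K_0)$. We claim that there is an integer $c\geq 0$ such that,
for all $g\in\cN[x]$ and $i\ge0$,
\begin{equation}\label{eq:regular}
e(V)\,g\equiv0 \pmod{x^{i+c}}\quad\Longrightarrow\quad g\equiv0\pmod{x^i}.
\end{equation}
If this holds for a submodule with constant $c'$ and for the quotient with
constant $c''$, then it holds for the module with constant $c'+c''$. By Theorem
\ref{thm:landweber}, we may thus replace $\cN$ by $MU^*$ or $MU^*/I_{p,h}$.
Over either of these integral domains, $[\ell](x)\ne0$ for every prime $\ell$:
the coefficient of $x$ is non-zero unless $\ell=p$, and then $v_h$ is. The
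series $e(V)$ is a product of composites of such series, so it is non-zero, and
we take $c$ to be its order of vanishing. This proves the claim.

Take $j=c$, and let $\delta\alpha\in\cN$ be the coboundary of $\alpha$. By
hypothesis, the element
\[
e(V)\,\delta\alpha\ \in\ \cN[x]/(x^{c+1})=MU^*\big((K,K_0)\times\bP^c\big)
\]
pulls back to zero on $(K,K_0)\times S_c(V)$. By the Gysin sequence it is a
multiple of $e(\bC\oplus V)=x\,e(V)$. Thus
$e(V)(\delta\alpha-xg)\equiv0\pmod{x^{c+1}}$ for some $g$, and
\eqref{eq:regular} with $i=1$ gives $\delta\alpha=0$.
\end{proof}

\begin{Remark}
In integral cohomology a character of weight $p$ has Euler class $px$, and the
same argument gives only $p\,\delta\alpha=0$. This is why we work with $MU$
even to prove Theorem \ref{thm:integral}.
\end{Remark}

\subsection{Reduction to a torus}
Return to the spaces $K_0\subset K\subset Y$ of Section \ref{sec:outline}, and
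take a chart as in Proposition \ref{prop:chart}. Choose neighbourhoods
$O_2\Subset O_1\Subset O$ of $K_0$ by shrinking the bidisc $O'$, and put
$R_i=R\cap O_i$. Let $\bT\subset G$ be the torus of diagonal matrices
$\theta=(\theta_1,\dots,\theta_N)$.

Let $G$ act on $N\times N$ complex matrices by left multiplication. There is a
continuous equivariant matrix-valued function $\kappa$ on $\cT$, smooth near
$G\times R$, with $\kappa(g,y)=g$ on $G\times R_1$. To obtain it, extend the
projection $G\times R\to G$ over an invariant tubular neighbourhood and
multiply by an invariant cut-off function of compact support. Define
\[
s'=\big(s,(\kappa_{ab})_{a>b}\big):\cT\longrightarrow
W'=W\oplus\bC^{N(N-1)/2}.
\]
This is $\bT$-equivariant, with $\theta$ acting on the entry $(a,b)$ by
$\theta_a$. On $U(N)$, the entries below the diagonal vanish exactly along
$\bT$, and they do so transversely. Over $O_1$, the zero set of $s'$ is
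therefore $\bT\times R_1$, cut out transversely. The set
$Z'=s'^{-1}(0)\cap f^{-1}(K)$ is closed in $Z$, hence compact.

\begin{Lemma}\label{lem:sigma}
For each $a=1,\dots,N$ there are a representation $V_a$ of $S^1$ with positive
weights and a continuous map $\sigma_a:\cT\to\bC\oplus V_a$, equivariant with
respect to $\theta\mapsto\theta_a$, which is nowhere zero on $Z'$ and equals
$(\theta_a,0)$ on $\bT\times R_2$.
\end{Lemma}

\begin{proof}
Let $y$ be a point of the compact set $Z'\setminus f^{-1}(O_1)$, and let $k$ be
the order of its stabiliser in $\bT$. Then $\theta y\mapsto\theta_a^k$ is a
well-defined function on the orbit. Extend it continuously to $\cT$, and
average so that it transforms by the character $\theta_a^k$. Multiply the
result by the pullback of a function on $Y$ which is $0$ on $O_2$ and $1$
outside $O_1$. Finitely many functions $h_1,\dots,h_l$ obtained in this way
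have no common zero on $Z'\setminus f^{-1}(O_1)$. Since
$\kappa_{aa}=\theta_a$ on $\bT\times R_1$, we may take
$\sigma_a=(\kappa_{aa},h_1,\dots,h_l)$.
\end{proof}

Replace $\cT$ by the $\bT$-invariant open subset on which none of the
$\sigma_a$ vanishes. It still contains $Z'$ and $\bT\times R_2$.

\subsection{The pushforward}
For a multi-index $\bj=(j_1,\dots,j_N)$, put
\[
Q_\bj=\prod_aS^{2j_a+1},\qquad S_\bj=\prod_aS_{j_a}(V_a).
\]
These are closed stably complex manifolds, and the inclusions in
\eqref{eq:euler} give an embedding $\inc:Q_\bj\to S_\bj$.

\begin{Proposition}\label{prop:push}
For every $\bj$, the class $\Delta\times e(V_1)\times\dots\times e(V_N)$
extends from $K_0\times S_\bj$ to $K\times S_\bj$.
\end{Proposition}

\begin{proof}
Write $Q=Q_\bj$ and $S=S_\bj$. The torus acts freely on $Q$, so
$\widehat\cT=Q\times_\bT\cT$ is a fibrewise smooth manifold over the almost
complex manifold $Q\times_\bT B$. Its vertical tangent bundle is complex over
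the compact set $\widehat Z=Q\times_\bT Z'$. Lemma \ref{lem:fundamental} gives
a class $[\widehat\cT]\in MU_*(\widehat\cT|\widehat Z)$.

The map $s'$ defines a section $\hat s$ of the vector bundle over $\widehat\cT$
associated to $W'$. This bundle is stably complex, because a real
representation of a torus is the sum of a complex one and a trivial one. Pull
back its Thom class by $\hat s$ to get
$U\in MU^*(\widehat\cT|\hat s^{-1}(0))$. Finally, $f$ and the maps
$\sigma_a/|\sigma_a|$ define a map $\hat f:\widehat\cT\to Y\times S$. Since
$\widehat Z=\hat s^{-1}(0)\cap\hat f^{-1}(K\times S)$, the cap product
$U\frown[\widehat\cT]$ lies in $MU_*(\widehat\cT|\hat f^{-1}(K\times S))$.
Using \eqref{eq:duality}, define
\[
\Psi=\hat f_*\big(U\frown[\widehat\cT]\big)\ \in\
MU_*(Y\times S\,|\,K\times S)\cong MU^*(K\times S).
\]

By naturality, the restriction of $\Psi$ to $K_0\times S$ is given by the same
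formula with $K_0$ in place of $K$. By excision it can be computed near the
part of $\hat s^{-1}(0)$ over $O_2$. There $\hat s$ is smooth and transverse to
zero, its zero set is $R_2\times Q$, and $\hat f$ restricts on this zero set to
the product of the inclusion $R_2\subset Y$ with $\inc$. The points lying over
$K_0$ form the submanifold $X\times Q$. The Thom isomorphism for a tubular
neighbourhood of $R_2\times Q$ takes $[\widehat\cT]$ to a class in
$MU_*(R_2\times Q\,|\,X\times Q)$ which is a generator at each point, and
$U\frown[\widehat\cT]$ is the image of this class under inclusion. Its dual
$\varepsilon\in MU^0(X\times Q)$ restricts to $\pm1$ at each point, so is a
unit. As $R_2$ meets $K_0$ transversely in the diagonal, we obtain
\begin{equation}\label{eq:restrict}
\Psi|_{K_0\times S}=(\diag\times\inc)_!(\varepsilon).
\end{equation}

It remains to remove $\varepsilon$. Carry out the construction for
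$\bj'=\bj+(1,\dots,1)$, and restrict the result to $K\times S_\bj$. The
submanifold $S_\bj\subset S_{\bj'}$ meets $Q_{\bj'}$ transversely in $Q_\bj$,
so \eqref{eq:restrict} still holds. Moreover $Q_\bj\to Q_{\bj'}$ is
null-homotopic, so $\varepsilon$ is now pulled back from a unit
$\varepsilon_0\in MU^0(X)$. Multiply $\Psi$ by the pullback of
$\varepsilon_0^{-1}$ from the second factor of $Y=\tP\times X$. By the
projection formula and \eqref{eq:euler}, the product restricts on
$K_0\times S_\bj$ to $\Delta\times e(V_1)\times\dots\times e(V_N)$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
Fix $j_1,\dots,j_{N-1}$ and apply Lemma \ref{lem:cancel} to the pair
$(K,K_0)\times\prod_{a<N}S_{j_a}(V_a)$. By Proposition \ref{prop:push}, we find
that $\Delta\times e(V_1)\times\dots\times e(V_{N-1})$ extends, for all
$j_1,\dots,j_{N-1}$. After $N$ such steps, $\Delta$ itself extends to $K$. Now
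apply Lemma \ref{lem:reduce}.
\end{proof}

\section{Moduli spaces of genus zero curves}\label{sec:curves}

This section proves Proposition \ref{prop:chart}. All curves are connected and
nodal of genus zero.

\subsection{The space of domains}
Let $\cF\subset\overline{\mathcal{M}}_{0,2}(\bP^d,d)$ be the open set of stable
maps $\iota:(\Sigma,p_1,p_2)\to\bP^d$ whose image spans $\bP^d$. We shall twice
use the classical fact that a connected projective curve of degree $k$ spans a
linear space of dimension at most $k$.

A point of $\cF$ has no automorphisms. Indeed, its reduced image must have
degree $d$, so $\iota$ is generically injective on the union of the
non-contracted components, and an automorphism is the identity on these. A
contracted leaf of the dual tree carries both marked points, so the
automorphism preserves every leaf. It therefore preserves every component and
every node, and fixes three points on each contracted component.

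The automorphism-free locus of $\overline{\mathcal{M}}_{0,2}(\bP^d,d)$ is
smooth and carries a universal family \cite[Theorem 2]{FP}. Let $B$ be the
complex manifold of pairs $b=(\iota,v)$, where $\iota\in\cF$ and $v\in\bC^N$ is
a non-zero vector in the line $\iota(p_1)$. The group $GL_N(\bC)$ acts on $B$
and on its universal curve $\cC\to B$.

\subsection{Balanced curves}
For a subspace $\Lambda\subset\bC^N$, let $\Pi_\Lambda$ be the orthogonal
projection onto it. Given $\iota:\Sigma\to\bP^d$ and a map $u:\Sigma\to\tP$ of
class $\beta$, the \emph{centre of mass} is the Hermitian matrix
\[
m(\iota,u)=\int_\Sigma\Pi_{\iota}\,u^*\Omega\ \in\Herm_N .
\]
Its trace is $d$. We call $(\iota,u)$ \emph{balanced} if
$m(\iota,u)=\frac dNI$.

\begin{Lemma}\label{lem:balanced}
Let $(\iota,u):(\Sigma,p_1,p_2)\to\bP^d\times\tP$ be a balanced holomorphic
stable map, with $\iota$ of degree $d$ and $u$ of class $\beta$. Then the image
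of $\iota$ spans $\bP^d$, and on each component of $\Sigma$ the degree of
$\iota$ equals the area of $u$. In particular $\iota\in\cF$ and $u$ is stable.
\end{Lemma}

\begin{proof}
Suppose that $\iota$ maps a union of components $\Sigma'$ into $\bP(\Lambda)$.
Since $u^*\Omega\ge0$, we have
\[
\int_{\Sigma'}u^*\Omega\ \le\ \tr\big(\Pi_\Lambda\,m(\iota,u)\big)
=\frac{d}{d+1}\dim\Lambda\ <\ \dim\Lambda .
\]
Taking $\Sigma'=\Sigma$ shows that the image spans. If $\Sigma'$ is one
component, on which $\iota$ has degree $k$, then we can take
$\dim\Lambda\le k+1$. The area of $u$ on $\Sigma'$ is an integer, so it is at
most $k$. The areas and the degrees both sum to $d$, so equality holds on every
component. Thus $\iota$, $u$ and $(\iota,u)$ contract the same components.
\end{proof}

The centre of mass is continuous along any sequence which converges smoothly
away from the nodes of the limit and is holomorphic near them. For the total
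area is always $d$, and the area form is non-negative near the nodes, so no
mass concentrates there. This applies both to Gromov convergence and to
convergence in the space $\cT$ below.

For $b=(\iota,v)\in B$ and $u:\cC_b\to\tP$ of class $\beta$, put
\[
\mu(b,u)=m(\iota,u)-\tfrac dN|v|^2I .
\]
Taking traces shows that $\mu=0$ exactly when $(\iota,u)$ is balanced and
$|v|=1$. Let $Z$ be the $G$-space of pairs $(b,u)$ such that $u$ is
$J$-holomorphic of class $\beta$ and
\[
\mu(b,u)=0,\qquad z(u(p_2))=\infty,\qquad |t\circ u|\le1 .
\]
We topologise it by Hausdorff convergence of the graphs in $\cC\times\tP$.

\begin{Lemma}\label{lem:compact}
The space $Z$ is compact, and $G$ acts on it with finite stabilisers.
\end{Lemma}

\begin{proof}
A sequence in $Z$ gives stable maps $(\iota_k,u_k)$ of fixed class with values
in a compact subset of $\bP^d\times\tP$. By Gromov compactness
\cite[Chapter 5]{MS2}, a subsequence converges to a stable map $(\iota,u)$,
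which is again balanced. By Lemma \ref{lem:balanced}, $\iota\in\cF$, and
forgetting $u$ collapses no component. Hence $\iota_k\to\iota$ in $\cF$, and we
may assume that the unit vectors $v_k$ converge. If points $y_k$ of the domains
converge to $y$ in $\cC$, then $u_k(y_k)\to u(y)$, as one sees by treating
$y_k$ as a third marked point. So the graphs converge.

If $g\in G$ fixes $(b,u)$, it acts on $\cC_b$ by an automorphism of the stable
map $u$, and there are finitely many of these. Suppose that this automorphism
is trivial. Then $g$ fixes the image of $\iota$ pointwise. That image is
connected and spans, so $g$ is scalar. Since $gv=v$, we get $g=1$.
\end{proof}

\subsection{Gluing}
We recall the standard gluing theorem. Let $\cC\to B$ be a holomorphic family
of nodal curves over a complex manifold, let $\cC^\circ$ be the complement of
the nodes, and let $(M,J)$ be an almost complex manifold. Let $E$ be a
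finite-dimensional vector space, and let
\begin{equation}\label{eq:lambda}
\lambda:E\to C^\infty\big(\cC^\circ\times M,\
\Omega^{0,1}_{\cC^\circ/B}\otimes_\bC TM\big)
\end{equation}
be a linear map whose values vanish over a neighbourhood of the nodes. Consider
triples $(b,u,e)\in B\times\mathrm{Map}(\cC_b,M)\times E$, with $u$ in a fixed
homology class, which solve
\begin{equation}\label{eq:perturbed}
\bar\partial_Ju+\lambda(e)|_{\mathrm{graph}(u)}=0 .
\end{equation}
They are topologised by convergence of $e$ and Hausdorff convergence of the
graphs. A solution is \emph{regular} if the linearisation of
\eqref{eq:perturbed} in the variables $(u,e)$ is onto. As usual, this operator
acts on $W^{1,p}$ sections of $u^*TM$ which are continuous at the nodes, and
takes values in $L^p$ forms on the normalisation, for some $p>2$.

\begin{Theorem}[{\cite[Theorem 3.5]{Swaminathan}; see also
\cite[Appendix B]{Pardon}}]\label{thm:gluing}
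The regular solutions form an open subset $\cT$ of the space of solutions, and
$\cT$ is a fibrewise smooth manifold over $B$. Its vertical tangent spaces are
the kernels of the linearisations. The map $e:\cT\to E$ and the evaluation map
$\cT\times_B\cC\to M$ are fibrewise smooth, over $B$ and $\cC$ respectively.
Their vertical derivatives send a kernel element $(\xi,\dot e)$ to $\dot e$ and
to the value of $\xi$.
\end{Theorem}

An element of a finite-dimensional kernel is detected by $\dot e$ and finitely
many values of $\xi$. The maps in the theorem therefore determine both the
fibrewise smooth structure and the topology of $T^v\cT$. It follows that a Lie
group of symmetries of the data acts fibrewise smoothly, and that a map of
kernels induced by a bundle endomorphism of $TM$ and an endomorphism of $E$ is
continuous. Where the domain is smooth, $\cT$ is a smooth manifold by the
ordinary implicit function theorem.

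\subsection{The thickening}
Let $\nabla$ be the Levi-Civita connection of a $J$-invariant metric on $\tP$.
Define a real connection by
$\nabla^1_\eta\xi=\nabla_\eta\xi-\frac12J(\nabla_\xi J)\eta$, choose a
complex-linear connection $\nabla^0$, and put
$\nabla^r=(1-r)\nabla^0+r\nabla^1$. For a $J$-holomorphic curve $u$, consider
the Fredholm operators
\[
D^r_u\xi=\tfrac12\big(\nabla^r\xi+J\circ\nabla^r\xi\circ j\big)
\]
on sections of $u^*T\tP$, where $j$ is the complex structure of the domain.
Then $D^1_u$ is the linearisation of $\bar\partial_J$
\cite[Proposition 3.1.1]{MS2}, and $D^0_u$ is complex-linear.

\begin{Lemma}\label{lem:perturb}
There are a complex representation $E$ of $G$ and an equivariant complex-linear
map $\lambda$ as in \eqref{eq:lambda}, for $M=\tP$, such that $D^r_u+\lambda$
is onto for all $(b,u)\in Z$ and $r\in[0,1]$. The kernels $\cK^r_{b,u}$ of
these operators form a $G$-vector bundle over $Z\times[0,1]$.
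\end{Lemma}

\begin{proof}
First fix $(b,u,r)$. The cokernels of $D^1_u$ and $D^r_u$ are spanned by
finitely many smooth forms supported away from the nodes, since such forms are
dense in $L^p$. Extend them from the graph of $u$ to compactly supported
sections over $\cC^\circ\times\tP$. By the Peter--Weyl theorem, these can be
approximated uniformly by smooth compactly supported sections lying in a
finite-dimensional complex $G$-invariant subspace $E$. If $\lambda$ is the
inclusion of $E$, then $D^1_u+\lambda$ and $D^r_u+\lambda$ are onto.

Next, given any $(E,\lambda)$, apply Theorem \ref{thm:gluing} to the manifold
$M=T\tP\times\bC$, viewed as a vector bundle over $\tP\times\bC$. Give this
bundle the connection which is $\nabla^{\mathrm{Re}\,w}$ over
$\tP\times\{w\}$ and trivial along $\bC$. It splits $TM$ as
$T\tP\oplus\bC\oplus T\tP$, the last summand being vertical. Use the almost
complex structure $J\oplus i\oplus J$, and the perturbation
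$(e,e')\mapsto(\lambda(e),0,\lambda(e'))$ on $E\oplus E$. A point
$(b,u,r)\in Z\times[0,1]$ defines a solution with $e=e'=0$, lying in the zero
section over $\tP\times\{r\}$. The linearisation there is
\[
(D^1_u+\lambda)\ \oplus\ \bar\partial\ \oplus\ (D^r_u+\lambda),
\]
and the middle operator is onto because the genus is zero. Hence the points
where the other two are both onto form an open subset of $Z\times[0,1]$. Over
this subset the spaces $\cK^r_{b,u}$ form a direct summand of the vertical
tangent bundle.

By Lemma \ref{lem:compact}, finitely many of these open sets cover
$Z\times[0,1]$. Take the direct sum of the corresponding spaces $E$.
\end{proof}

Let $\cT$ be the space of regular solutions of \eqref{eq:perturbed} in $\tP$,
of class $\beta$, with $|z(u(p_2))|>4$. Define $f:\cT\to Y$ by \eqref{eq:f},
and put
\[
s(b,u,e)=\big(e,\ 1/z(u(p_2)),\ \mu(b,u)\big)\ \in\
W=E\oplus\bC\oplus\Herm_N .
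\]
By Lemma \ref{lem:perturb}, all points of $Z$ are regular, so
$s^{-1}(0)\cap f^{-1}(K)=Z$. Part (1) of Proposition \ref{prop:chart} is then
Lemma \ref{lem:compact}. By homotopy invariance, $T^v\cT|_Z=\cK^1$ is
isomorphic as a $G$-vector bundle to $\cK^0$, which is complex. This proves
part (2).

\subsection{The regular locus}
It remains to prove part (3). At a point of $s^{-1}(0)\cap f^{-1}(O)$, the map
$u$ is stable by Lemma \ref{lem:balanced}, so it is one of the curves of Lemma
\ref{lem:good}. In particular its domain is smooth, and $\cT$ and $s$ are
smooth nearby.

Let $\iota_0:\bP^1\to\bP^d$ be the Veronese embedding which is equivariant for
the irreducible unitary representation of $SU(2)$ on $\bC^N$. Choose unit
vectors $v_0(z)\in\iota_0(z)$ depending smoothly on $z\in\bC$. A spanning map
$\bP^1\to\bP^d$ of degree $d$, together with a non-zero vector over $p_1=z$,
has the form $(g\iota_0,gv_0(z))$ for a unique $g\in GL_N(\bC)$. Since the
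curves of Lemma \ref{lem:good} are regular and $p_2$ is free to move, the first
two components of $s$ vanish transversely near the points in question. Their
zero set there is $GL_N(\bC)\times R$, on which
\[
\mu=m(g)-\tfrac dN|gv_0(z)|^2I,\qquad
m(g)=d\int_{\bP^1}\Pi_{g\iota_0}\,\omega_{FS}.
\]
We must show that this vanishes exactly on $G\times R$, and transversely.

Schur's lemma gives $m(1)=\frac dNI$. For a traceless Hermitian matrix
$A\ne0$, put
\[
h(r)=\tr\big(A\,m(e^{rA})\big)
=d\int_{\bP^1}\frac{\langle Ay,y\rangle}{|y|^2}\,\omega_{FS},
\qquad y=e^{rA}v_0 .
\]
Then $h(0)=0$, and
\[
h'(r)=2d\int_{\bP^1}\left(\frac{|Ay|^2}{|y|^2}
-\frac{\langle Ay,y\rangle^2}{|y|^4}\right)\omega_{FS}>0
\]
by the Cauchy--Schwarz inequality, since the Veronese curve does not lie in an
eigenspace of $A$. From $h(1)>0$ we see that $m(e^A)$ is not scalar. From
$h'(0)>0$ we see that the derivative of $A\mapsto m(e^A)$ at $0$ is an
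injective, hence bijective, endomorphism of the traceless Hermitian matrices.

Write $g=\rho\,k\,e^A$, with $\rho>0$, $k\in G$ and $A$ traceless Hermitian.
Then $m(g)=k\,m(e^A)\,k^{-1}$. The traceless part of $\mu$ is thus independent
of $\rho$, and vanishes exactly when $A=0$, transversely. Along $A=0$ the trace
of $\mu$ is $d(1-\rho^2)$, which vanishes transversely at $\rho=1$. This
completes the proof of Proposition \ref{prop:chart}.\qed

\section{Additive splitting for complex oriented theories}\label{sec:splitting}

\begin{proof}[Proof of Theorems \ref{thm:integral} and \ref{thm:general}]
We suppress suspension spectra from the notation. Atiyah duality and the Thom
isomorphism for $X$ give a bijection
\[
MU^{2n}(A\times X)\cong[A_+,\,X_+\wedge MU],
\]
natural in the finite complex $A$. For $A=X$, it takes $\Delta$ to the map
induced by the unit of $MU$. Theorem \ref{thm:diagonal} therefore provides a
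map
\[
r:(P_\phi)_+\longrightarrow X_+\wedge MU
\]
whose restriction to $X_+$ is induced by the unit.

A complex orientation of $\bE$ gives a map $MU\to\bE$ which preserves units.
For $\alpha:X_+\to\Sigma^k\bE$, the composite
\[
(P_\phi)_+\xrightarrow{\ r\ }X_+\wedge MU\longrightarrow
\Sigma^k\bE\wedge\bE\longrightarrow\Sigma^k\bE
\]
then extends $\alpha$, and depends $\bE^*$-linearly on it. This splits the
restriction map. Since $P_\phi/X\cong\Sigma^2X_+$, the long exact sequence of
the pair gives
\[
\bE^*(P_\phi)\cong\bE^*(X)\oplus\bE^{*-2}(X)
\cong\bE^*(X)\otimes_{\bE^*}\bE^*(S^2).
\]
Theorem \ref{thm:integral} is the case $\bE=H\bZ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
The map $r$, followed by $MU\to H\bZ$, induces a left inverse to
$H_*(X;\bZ)\to H_*(P_\phi;\bZ)$. By the Wang sequence, the kernel of the latter
map is the image of the trace map.
\end{proof}

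\begin{Remark}
The map $r$ and the collapse $P_\phi\to\Sigma^2X_+$ together give an
equivalence of $MU$-modules
$(P_\phi)_+\wedge MU\simeq(X\times S^2)_+\wedge MU$. So we also recover the
spectrum-level form of the splitting in \cite{AMS}.
\end{Remark}

\end{document}
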